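\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Cf}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\stm}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\bf THE LAWRENCE-KRAMMER INTERSECTION PRODUCT\\ FROM A SINGLE TORUS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of Budney's theorem that the intersection product
preserved by the Lawrence-Krammer representation of $B_n$ is non-singular, and is
negative-definite Hermitian for suitable unit complex numbers $q$ and $t$.
It is shown that invariance determines the products of all basis vectors up to
one scalar. The scalar is found from the self-intersection of one torus, the
product of two figure-eight curves. This recovers Budney's explicit formula and
gives definiteness in the larger range $0<3n|q-1|\le|t^2-1|$.
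\end{abstract}

\section{Introduction}

This paper computes the intersection product of the Lawrence-Krammer
representation from its symmetry. The representation, introduced by Lawrence
\cite{La} and proved faithful by Bigelow \cite{Bi1} and Krammer \cite{Kr}, is an
action of the braid group on the second homology of a four-manifold, so it
preserves an intersection product. Budney \cite{Bu} found the matrix of this
product and deduced that it is non-singular, and negative-definite for suitable
values of the variables. Thus the representation is unitary, in analogy with
Squier's theorem on the Burau representation \cite{Sq}.

Budney's computation uses Morse theory on manifolds with corners to build two
transverse cell decompositions, and then expresses the cells of one in terms of
the other. Song \cite{So} works in the opposite direction. He builds an
equivalent table of products from the rank one operator attached to the
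eigenvalue $-tq^2$ of a generator, and proves its invariance by a case by case
calculation of the dual action. His theorem does not include definiteness, and he
reports that he was unable to compute the intersection matrix. Marin \cite{Ma}
obtains unitarity for $q$ near $1$ from the monodromy of a
Knizhnik-Zamolodchikov system.

The observation made here is that both long computations can be omitted. The
intersection product is invariant by its definition, so invariance can be used
instead of verified. In Section 3 it yields the whole matrix up to a scalar, by
pairing with the same eigenvector that underlies Song's work. (Stoimenow
\cite{St} records that Song proved uniqueness of the invariant form in
unpublished work.) What remains of the topology is a count of four intersection
points on a torus, a surface that appears in Bigelow's paper \cite{Bi2}. Section 4
deduces the formula, non-singularity and definiteness, the last by Budney's idea
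that the diagonal dominates when $q$ is near $1$. The starting point is Bigelow's
description of the representation, which predates \cite{Bu} and says nothing
about forms. For completeness, Section 5 gives the known application to conjugacy.

\section{Preliminaries on the Lawrence-Krammer representation}

This section recalls the representation and the product. Let $n\ge2$ and
$\Lambda={\bf Z}[q^{\pm1},t^{\pm1}]$. A bar denotes the involution
$q\mapsto q^{-1}$, $t\mapsto t^{-1}$. Throughout the paper
$$r=-qt,\qquad N=(1-t)(1+qt).$$

\stm{Definition 1.} Puncture the unit disc at real points $p_1<\dots<p_n$, and let
$\Cf$ be the space of unordered pairs of distinct points of the punctured disc.
Its base-point is a pair $\{z_1,z_2\}$ on the lower boundary, with $z_1$ to the
left of $z_2$. Let $x_j$ be the loop that carries $z_1$ counter-clockwise around
$p_j$ along a straight lasso, and let $y$ exchange $z_1$ and $z_2$ by a
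counter-clockwise half twist. Paths are composed from left to right, so
$yx_ky^{-1}$ is homotopic to the loop $x_k'$ that carries $z_2$ around $p_k$ along
a straight lasso. The {\bf cover} $\tilde\Cf$ is the one defined by the
homomorphism $x_j\mapsto q$, $y\mapsto t$ onto the free abelian group on $q,t$.
Braids act on $\tilde\Cf$ by the lifts that fix a chosen base-point. These commute
with the covering transformations, so $B_n$ acts on the $\Lambda$-module
$H_2(\tilde\Cf)$.

\medskip
The following is \cite[Theorem 4.1 and its proof]{Bi1}, with the sign correction
of \cite{BB} \cite{Bi2}. We write $[g,h]=ghg^{-1}h^{-1}$ and lift cells so that
their attaching maps start at the base-point.

\stm{Theorem 1 (Bigelow).} $\Cf$ is homotopy equivalent to the complex with one
vertex, edges $x_1,\dots,x_n,y$, faces $f_{j,j}$ attached along $[x_j,yx_jy]$, and
faces $f_{j,k}$ for $j<k$ attached along $[x_j,yx_ky^{-1}]$. The chains
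\begin{equation}\label{v}
v_{j,k}=(q-1)(f_{j,j}-tf_{k,k})+Nf_{j,k},\qquad 1\le j<k\le n,
\end{equation}
are linearly independent classes in $H_2(\tilde\Cf)$. The generator $\sigma_i$
multiplies $v_{i,i+1}$ by $qr=-tq^2$, and fixes $v_{j,k}$ if $\{j,k\}$ is disjoint
from $\{i,i+1\}$. On the other classes it acts by
\begin{equation}\label{act}
\sigma_i a=b,\qquad \sigma_i b=qa+(1-q)b+(q-1)\kappa\,v_{i,i+1},
\end{equation}
where $(a,b,\kappa)$ is either $(v_{i,k},v_{i+1,k},q)$ with $k>i+1$, or
$(v_{j,i},v_{j,i+1},r)$ with $j<i$.

\medskip
As in \cite{Bu}, the {\bf Lawrence-Krammer representation} is the action on the
span of the $v_{j,k}$.

\stm{Definition 2.} The {\bf intersection product} of $v,w\in H_2(\tilde\Cf)$ is
$$\ip vw=\sum_{g}\,(v\cdot gw)\,g\ \in\Lambda,$$
where $g$ runs over the covering transformations and the dot is the ordinary
intersection number. Its overall sign depends on an orientation of $\Cf$. We take
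the one opposite to the complex orientation, which gives the sign in \cite{Bu}.

\medskip
The product is linear in $v$. It satisfies $\ip wv=\overline{\ip vw}$, because
intersection numbers of surfaces in a four-manifold are symmetric. It is invariant
under $B_n$, because braids act by orientation-preserving homeomorphisms that
commute with every $g$.

\section{An eigenvector and a torus}

In Section 3.1 the product is determined up to a scalar, and in Section 3.2 one of
its values is computed. Both sections assume $n\ge4$.

\subsection{What invariance forces}

Put
$$d=1+\frac{qr-r^{-1}}{q-1}=\frac{(1-qt)(1+q^2t)}{qt(q-1)},\qquad
c=\frac{\ip{v_{1,2}}{v_{1,2}}}{d}.$$
Then $\bar d=d$, and hence $\bar c=c$.

\stm{Lemma 1.} $\ip{v_{i,j}}{v_{k,l}}=c\,G_{(i,j),(k,l)}$, where
$$
G_{(i,j),(k,l)}=\left\{\begin{array}{ll}
d & i=k,\ j=l\\
r & i=k<j<l\ \text{ or }\ i<k<j=l\\
r^{-1} & k=i<l<j\ \text{ or }\ k<i<j=l\\
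q^{-1} & i<j=k<l\\
q & k<l=i<j\\
(q^{-1}-1)(1-r) & i<k<j<l\\
(q-1)(1-r^{-1}) & k<i<l<j\\
0 & \text{otherwise.}
\end{array}\right.
$$

\stm{Proof.} If $m+1$ is not among $i,j,k,l$, then $\sigma_m$ acts on $v_{i,j}$ and
$v_{k,l}$ by replacing any index $m$ with $m+1$. Sliding the indices up as far as
they go shows that the product depends only on their relative order. Up to
exchanging the two vectors there are seven orders:
$$(12,12),\quad(34,12),\ (14,23),\quad(23,12),\ (13,12),\ (13,23),\quad(24,13).$$
The first is the definition of $c$. Since $v_{i,i+1}$ is an eigenvector of
$\sigma_i$, invariance gives, for every $v$,
\begin{equation}\label{eig}
\ip{\sigma_iv}{v_{i,i+1}}=\ip{v}{\sigma_i^{-1}v_{i,i+1}}=qr\,\ip v{v_{i,i+1}}.
\end{equation}
So vectors fixed by $\sigma_i$ are orthogonal to $v_{i,i+1}$, and the next two
products vanish. Now pair (\ref{act}) with $v_{i,i+1}$. By (\ref{eig}) the first
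equation gives $\ip a{v_{i,i+1}}=(qr)^{-1}\ip b{v_{i,i+1}}$, and the second becomes
$$(qr-r^{-1}+q-1)\,\ip b{v_{i,i+1}}=(q-1)\kappa\,cd.$$
Thus $\ip b{v_{i,i+1}}=\kappa c$ and $\ip a{v_{i,i+1}}=\kappa c/(qr)$. In
particular
$$\ip{v_{2,3}}{v_{1,2}}=qc,\quad \ip{v_{1,3}}{v_{1,2}}=c/r,\quad
\ip{v_{1,3}}{v_{2,3}}=rc,\quad \ip{v_{1,2}}{v_{2,3}}=c/q.$$
For the last order, apply $\sigma_1$ to both vectors:
\begin{align*}
\ip{v_{2,4}}{v_{1,3}}&=\ip{qv_{1,4}+(1-q)v_{2,4}+(q-1)q\,v_{1,2}}{v_{2,3}}\\
&=0+(1-q)c/r+(q-1)c=(q-1)(1-r^{-1})c.
\end{align*}
The remaining entries are the conjugates of these.\done

\subsection{A product of figure-eights}

\stm{Lemma 2.} The class $w=v_{1,3}-v_{1,4}-v_{2,3}+v_{2,4}$ has
$\ip ww=N\bar N(q-q^{-1})^2$.

\stm{Proof.} The faces $f_{j,j}$ in (\ref{v}) cancel, so $w=NT$ with
$T=f_{1,3}-f_{1,4}-f_{2,3}+f_{2,4}$. The lassos of $x_1,x_2$ and those of
$x_3',x_4'$ lie in two disjoint discs. Hence for $j\in\{1,2\}$ and $k\in\{3,4\}$
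the square $x_j\times x_k'$ lies in $\Cf$ and fills $[x_j,x_k']$. Fillings are
unique up to homotopy, since $\pi_2\Cf=0$ \cite{FN}. So modulo boundaries $f_{j,k}$
is this square plus a chain coming from the homotopy $x_k'\simeq yx_ky^{-1}$. That
chain depends only on $k$, and cancels in $T$. Therefore
$$T=(x_1-x_2)\times(x_3'-x_4').$$
This is a lift of the torus $\alpha\times\beta$, where $\alpha$ is a figure-eight
around $p_1,p_2$ in the first disc and $\beta$ is a figure-eight around $p_3,p_4$
in the second.

A figure-eight meets a parallel copy of itself in two points of opposite sign,
near its double point. The two branches there differ by one turn around a
puncture, so these points contribute $\pm(q-q^{-1})$, with the same sign for
$\alpha$ as for $\beta$. The torus meets the product of the parallel copies in the
four pairs of such points. The powers of $q$ multiply, and no power of $t$ arises
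because the two discs are disjoint. The signs also multiply: the complex
orientation would introduce a factor $-1$, from transposing two tangent vectors,
and we have taken its opposite. So $\ip TT=(q-q^{-1})^2$.\done

\section{On the intersection product}

\stm{Theorem 2.} For every $n\ge2$ the matrix of products
$\ip{v_{i,j}}{v_{k,l}}$ is $cG$, where $G$ is the matrix of Lemma 1 and
$$c=\frac{(1-q)^3(1-t)(1+qt)}{q^2t}.$$

\stm{Proof.} Including the disc in a larger one with more punctures preserves the
cycles (\ref{v}) and their intersection numbers, so we may assume $n\ge4$. By
Lemma 1,
\begin{align*}
\ip ww&=c\,\bigl(4(d-r-r^{-1})+(q^{-1}-1)(1-r)+(q-1)(1-r^{-1})\bigr)\\
&=c\left(\frac{4N}{t(q-1)}+\frac{(q-1)N}{qt}\right)=c\,\frac{N(q+1)^2}{qt(q-1)}.
\end{align*}
Compare this with Lemma 2, using $\bar N=-N/(qt^2)$.\done

Moving a factor $qt(q-1)$ from $c$ to $G$ gives the formula exactly as printed in
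\cite[Theorem 2]{Bu}.

\stm{Proposition 1.} The product is non-singular, that is, $\det(cG)\ne0$.

\stm{Proof.} We have $c\ne0$, and at $q=1$ the matrix $(q-1)G$ is $t^{-1}-t$ times
the identity.\done

\stm{Theorem 3.} If $q$ and $t$ are unit complex numbers with
$$0<3n|q-1|\le|t^2-1|,$$
then the intersection product is a negative-definite Hermitian form.

\stm{Proof.} The bar is now complex conjugation, so $cG$ is Hermitian. Put
$\epsilon=|q-1|\le2/(3n)$. The diagonal entries are
$$cd=\epsilon^2h,\qquad h=\frac{(1-t)(1+qt)(1-qt)(1+q^2t)}{q^2t^2}\in{\bf R}.$$
Since $|t\pm1|\ge|t^2-1|/2>2\epsilon$, no factor of $h$ vanishes as $q$ moves to
$1$ along the shorter arc. At $q=1$ we have $h=(t-t^{-1})^2<0$. Hence $cd<0$.

Off the diagonal, a row of $G$ has $2(n-2)$ entries of modulus $1$. It has at most
$n^2/4$ other non-zero entries, each of modulus at most $2\epsilon$. These moduli
sum to at most $2n-4+n/3$. On the other hand
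$$|d|=\frac{|(1-t^2)+(q^2-q)t+(1-q^3)t^2|}{\epsilon}
\ge\frac{|1-t^2|-4\epsilon}{\epsilon}\ge3n-4.$$
So $cG$ is strictly diagonally dominant with negative diagonal, and its
eigenvalues are negative by Gershgorin's theorem.\done

Budney's range is $|q-1|,\,|t-\sqrt{-1}|<1/(2n^4+6n^3)$, with $q\neq1$ understood
since the form vanishes there. In that range $3n|q-1|<1<|t^2-1|$, so it is covered
by Theorem 3. It contains algebraically independent pairs: take $q$
transcendental, and then $t$ outside the countable algebraic closure of
${\bf Q}(q)$.

\section{Conjugacy of reversed braids}

The results of this section are due to Budney \cite{Bu} and Song \cite{So}, and the
symmetry used is Song's. Fix $q,t$ as in Theorem 3. For $f\in B_n$ let
$f^{\rm rev}$ be the braid obtained by reading a word for $f$ backwards.

\stm{Proposition 2.} The matrices of $f$ and $f^{\rm rev}$ are conjugate in the
unitary group of the intersection product.

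\stm{Proof.} Let $\Theta$ be the conjugate-linear involution
$v_{j,k}\mapsto v_{n+1-k,\,n+1-j}$. Inverting (\ref{act}) gives
$$\sigma_i^{-1}b=a,\qquad
\sigma_i^{-1}a=q^{-1}b+(1-q^{-1})a+(q^{-1}-1)\frac{\kappa}{qr}\,v_{i,i+1}.$$
This is the conjugate of (\ref{act}) with $a$ and $b$ exchanged and the two values
of $\kappa$ exchanged. Hence $\Theta\sigma_i\Theta=\sigma_{n-i}^{-1}$. The half
twist conjugates $\sigma_i$ to $\sigma_{n-i}$, so $\Theta f^{-1}\Theta$ is
conjugate to the matrix of $f^{\rm rev}$. The eigenvalues of $f^{\rm rev}$ are
therefore the numbers $1/\bar\lambda$, where $\lambda$ runs over those of $f$ with
multiplicity. Both matrices are unitary by Theorem 3, so $1/\bar\lambda=\lambda$
and the spectral theorem applies.\done

\stm{Corollary 1.} For some $n$ there are non-conjugate braids in $B_n$ whose
Lawrence-Krammer matrices are conjugate in the unitary group.

\stm{Proof.} There is an oriented knot that is not isotopic to its reverse
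\cite{Tr}. Like every oriented knot, it is the closure of some braid $f$ \cite{Al},
and its reverse is the closure of $f^{\rm rev}$. Conjugate braids have isotopic
oriented closures, so $f$ and $f^{\rm rev}$ are not conjugate.\done

\begin{thebibliography}{99}
\bibitem{Al} J.~W. Alexander, {\it A lemma on systems of knotted curves},
Proc. Nat. Acad. Sci. USA {\bf 9} (1923) 93--95.
\bibitem{Bi1} S. Bigelow, {\it Braid groups are linear},
J. Amer. Math. Soc. {\bf 14} (2001) 471--486.
\bibitem{Bi2} S. Bigelow, {\it The Lawrence-Krammer representation},
Proceedings of the 2001 Georgia International Topology Conference,
Amer. Math. Soc. (2003); arXiv:math/0204057.
\bibitem{BB} S. Bigelow and R. Budney, {\it The mapping class group of a genus two
surface is linear}, Algebr. Geom. Topol. {\bf 1} (2001) 699--708.
\bibitem{Bu} R. Budney, {\it On the image of the Lawrence-Krammer representation},
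J. Knot Theory Ramifications {\bf 14} (2005) 773--789; arXiv:math/0202246.
\bibitem{FN} E. Fadell and L. Neuwirth, {\it Configuration spaces},
Math. Scand. {\bf 10} (1962) 111--118.
\bibitem{Kr} D. Krammer, {\it Braid groups are linear},
Ann. of Math. {\bf 155} (2002) 131--156.
\bibitem{La} R. Lawrence, {\it Homological representations of the Hecke algebra},
Comm. Math. Phys. {\bf 135} (1990) 141--191.
\bibitem{Ma} I. Marin, {\it Sur les repr\'esentations de Krammer g\'en\'eriques},
Ann. Inst. Fourier {\bf 57} (2007) 1883--1925.
\bibitem{So} W.~T. Song, {\it The Lawrence-Krammer representation is unitary},
arXiv:math/0202214.
\bibitem{Sq} C. Squier, {\it The Burau representation is unitary},
Proc. Amer. Math. Soc. {\bf 90} (1984) 199--202.
\bibitem{St} A. Stoimenow, {\it The density of Lawrence-Krammer and non-conjugate
braid representations of links}, arXiv:0809.0033.
\bibitem{Tr} H.~F. Trotter, {\it Non-invertible knots exist},
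Topology {\bf 2} (1963) 275--280.
\end{thebibliography}

\end{document}
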